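\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Fi}{\mathcal F}
\newcommand{\Ni}{\mathcal N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\di}{\mathrm d}
\newcommand{\dc}{\de_{\mathrm c}}

\begin{document}

\title{Survival, stability and sharpness for the weakly cooperative
nearest-neighbour contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
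A monotone particle system for which the empty state is a trap has two critical
points, one for the survival of finite populations and one for the nontriviality
of the upper invariant law. They agree for additive systems but can differ when
particles cooperate. Latz and Swart (2023) left open whether they agree for the
cooperative contact process with a small cooperation parameter. We prove that they
do, on $\Z^d$ in every dimension and on every infinite Cayley graph. Above the
common critical death rate the process dies out exponentially fast, and below it
both the survival probability and the density obey linear lower bounds. The same
holds for all birth rates that are strictly increasing and nearly subadditive. The
main tool is a substitute for additivity, valid on all graphs of bounded degree:
apart from a small initial correction, particles added to an existing population
produce stochastically fewer extra particles than they would in empty space.
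\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Cooperative contact processes}

Let the \emph{grid} $\La$ be a countable graph whose degrees are at most $N$,
where $N\geq2$. We write $d$ for the graph distance and $\Ni_j$ for the set of
neighbours of a site $j$. A configuration is a set $x\subset\La$ of occupied
sites, and $x\sim j$ means that $x\cap\Ni_j\neq\emptyset$. We consider spin
systems $(X_t)_{t\geq0}$ with generator
\begin{equation}\label{gen}
Gf(x):=\sum_{j\in\La}b_j(x)\big\{f(x\cup\{j\})-f(x)\big\}
+\de\sum_{j\in\La}\big\{f(x\setminus\{j\})-f(x)\big\},
\end{equation}
where $\de\geq0$ is the death rate. We always assume that
\begin{equation}\label{mon}
b_j(x)\in[0,1]\mbox{ is a nondecreasing function of }x\cap\Ni_j
\mbox{ with }b_j(\emptyset)=0.
\end{equation}
Our main results need in addition that for some $0<\la\leq1$ and a small
$\ga\geq0$,
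\begin{equation}\label{weak}
\begin{array}{rll}
{\rm(i)}&b_j(x\cup\{i\})\geq b_j(x)+\la&\quad(i\in\Ni_j\setminus x),\\[3pt]
{\rm(ii)}&b_j(x\cup y)\leq b_j(x)+b_j(y)+\ga&\quad(x,y\subset\La).
\end{array}
\end{equation}

The motivating example is the \emph{cooperative contact process} of Latz and Swart
\cite{LS23}. On an $N$-regular graph its birth rates are
\begin{equation}\label{coop}
b_j(x)=(1-\al)\frac kN+\al\frac{k(k-1)}{N(N-1)}
\qquad\mbox{with }k:=|x\cap\Ni_j|,
\end{equation}
where $\al\in[0,1]$ is the cooperation parameter. This process is additive only
for $\al=0$, when it is the contact process. For $\al\leq\frac12$ it satisfies
\eqref{weak} with $\la=1/(2N)$ and $\ga=\al$.

\subsection{Survival and stability}

We call the system \emph{homogeneous} if $\La$ is a Cayley graph of an infinite,
finitely generated group and $b_{ij}(ix)=b_j(x)$ for all $i,j,x$. Writing $0$ for
the unit element, we then set
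\[
\theta(\de):=\P^{\{0\}}\big[X_t\neq\emptyset\ \forall t\geq0\big],\qquad
\rho(\de):=\lim_{t\to\infty}\P^\La[0\in X_t],\qquad
\chi_t(\de):=\E^{\{0\}}\big[|X_t|\big].
\]
Thus $\rho$ is the density of the upper invariant law. As in \cite{LS23}, the
process \emph{survives} if $\theta>0$ and is \emph{stable} if $\rho>0$. All three
quantities are nonincreasing in $\de$, and we define
\begin{gather*}
\dc':=\sup\{\de:\theta(\de)>0\},\qquad\dc:=\sup\{\de:\rho(\de)>0\},\\
\de_\ast:=\sup\Big\{\de:\int_0^\infty\chi_t(\de)\,\di t=\infty\Big\}.
\end{gather*}
Our main result says that for weak cooperation these points coincide.

\begin{theorem}[A single sharp phase transition]\label{T:main}
For each $N$ and $\la$ there is a $\ga_0>0$ such that every homogeneous system
satisfying \eqref{mon} and \eqref{weak} with $\ga\leq\ga_0$ has
$\dc'=\dc=\de_\ast$. Moreover:
\begin{itemize}
\item[{\rm(i)}] For each $\de>\dc$ there are $c>0$ and $C<\infty$ such that
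\[
\E^{\{0\}}\big[|X_t|\big]+\P^\La[0\in X_t]\leq Ce^{-ct}\qquad(t\geq0).
\]
\item[{\rm(ii)}] For each $\de<\dc$,
\[
\theta(\de)\geq1-(\de/\dc)^{1/4}\quad\mbox{and}\quad
\rho(\de)\geq1-(\de/\dc)^{1/(2N)}.
\]
\end{itemize}
\end{theorem}

Comparison with a contact process and with a branching process shows that
$0<\dc\leq N$. Applying the theorem to \eqref{coop} solves an open problem from
\cite[Section~1.7]{LS23}.

\begin{corollary}[Weak cooperation]\label{C:coop}
For each $N\geq2$ there is an $\al_0>0$ such that on every infinite Cayley graph
of degree $N$, the cooperative contact process satisfies $\dc'(\al)=\dc(\al)$ for
all $\al\in[0,\al_0]$, and conclusions {\rm(i)} and {\rm(ii)} of
Theorem~\ref{T:main} hold.
\end{corollary}

One inequality between the critical points needs no bound on the cooperation. We
derive it from monotone duality.

\begin{proposition}[Ordering of the critical points]\label{P:order}
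Every homogeneous system satisfying \eqref{mon} has $\dc'\leq\de_\ast\leq\dc$, and
$\rho(\de)\geq1-(\de/\de_\ast)^{1/(2N)}$ for $\de<\de_\ast$.
\end{proposition}

\subsection{A substitute for additivity}\label{S:subst}

In this subsection the system need not be homogeneous. We construct it from the
following \emph{standard representation}. Each site $j$ receives death marks at
rate $\de$ and birth marks at rate one, the latter with independent labels $U$
that are uniform on $[0,1]$. A death mark empties $j$, and a birth mark at time
$t$ occupies $j$ if $U\leq b_j(X_{t-})$. We write $X^x$ for the process started in
$x$. All these processes use the same marks.

Given numbers $\xi_j(t)\in[-\la/2,\la/2]$, the \emph{process with modulation
$\xi$} is the process whose death rate is $\de$ and whose birth rate at site $j$
and time $t$ is
\begin{equation}\label{mod}
b_j(x)+\xi_j(t)1_{\{x\sim j\}}.
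\end{equation}
For an additive system, in an additive representation, one has
$X^{x\cup y}_t\setminus X^x_t\subset X^y_t$. With cooperation, this fails for
small $t$ even in law. The next theorem says that a small modulation, which
disappears exponentially fast, repairs the failure at all times.

\begin{theorem}[Comparison with empty space]\label{T:comp}
For each $N$, $\la$, $\eps\in(0,\la/2]$ and $\ka>0$ there is a $\ga_0>0$ with the
following property. Assume \eqref{mon}, \eqref{weak} with $\ga\leq\ga_0$, and
$\de\leq N+1$. Let $Z^y$ be the process with modulation
$\xi_j(t)=\eps e^{-\ka t}$, started in $y$. Then for all finite $x,y\subset\La$,
all $T\geq0$, and all bounded nondecreasing $f$,
\begin{equation}\label{comp}
\E\big[f(X^{x\cup y}_T\setminus X^x_T)\big]\leq\E\big[f(Z^y_T)\big].
\end{equation}
\end{theorem}

The two sides of \eqref{comp} have the same death rate, and $\ga_0$ does not
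depend on $T$. This is what makes the theorem useful at the critical point.

\subsection{Discussion and open problems}

For the contact process, $\dc'=\dc$ by self-duality, and exponential decay is due
to Bezuidenhout and Grimmett \cite{BG91} on $\Z^d$ and to Aizenman and Jung
\cite{AJ07} on transitive graphs. Foxall \cite{Fox15} proved that survival and
stability are equivalent for the two-stage contact process on $\Z^d$. Campailla
and Swart \cite{CS26} recently extended the equality of its critical points to
countable groups, by proving sharpness for a general class of additive systems.

Less is known without additivity. For monotone spin systems on $\Z^d$,
Bezuidenhout and Gray \cite{BG94} showed that the process dies out at $\dc'$, and
B\'erard, Dembin and Mar\^ech\'e \cite{BDM25} proved exponential decay for
$\de>\dc$. The latter result implies $\dc'\leq\dc$ on $\Z^d$. Neither excludes an
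interval $(\dc',\dc)$ on which the process is stable but dies out. Such an
interval does occur for \eqref{coop} with $\al=1$ and $d\geq2$, see \cite{Gra99}
and \cite[Section~1.7]{LS23}. In one dimension, non-additive systems can also be
studied through their edges, see \cite{Gra86,Dur26}.

Our route from Theorem~\ref{T:comp} to Theorem~\ref{T:main} is the harmonic
function method of Swart \cite{Swa18}. Applying that method to both a process and
its dual is the strategy of \cite{CS26}. We use it for the monotone dual of
\cite{Gra86,LS23}. The method needs a function with bounded increments. For the
dual, translation invariance provides one. For the forward process this is where
additivity was used, and we use Theorem~\ref{T:comp} instead.

To prove Theorem~\ref{T:comp}, we regard $X^x$ as a random environment for the
extra particles. It raises their birth rate by at most $\ga$ next to the sites it
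occupies, and it blocks births on those sites. One would like to pay for each gain
with a nearby loss, in the manner of Aizenman and Grimmett \cite{AG91}. In
continuous time there is an obstacle: the environment may have reached the
neighbourhood of a site only an instant ago, and then moving it one step further
is arbitrarily costly. We deal with this in two steps. First, we show that an
unusually fast journey through empty space can be made to end earlier at a bounded
cost, however long the journey is (Lemma~\ref{L:early}). Second, we replace future
gains and losses by forecasts that depend exponentially weakly on distant events,
and reveal the environment gradually (Proposition~\ref{P:fore}). The general idea
of averaging out an environment in small steps, while compensating for the
second-order errors, appears for percolation in \cite{DGRSY20}.

Several questions of \cite{LS23} remain open. We do not prove that $\rho(\dc)=0$
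for small $\al$, nor that $\rho$ is continuous below $\dc$. Our results say nothing
about the conjecture that $\dc'(\al)<\dc(\al)$ for $\al$ slightly less than one.
The value of $\al_0$ that comes out of the proof is extremely small.

\subsubsection*{Outline}

Subsection~\ref{S:graph} contains estimates for graphical representations. In
Subsection~\ref{S:comp} we reduce Theorem~\ref{T:comp} to
Proposition~\ref{P:fore}, which is proved in Subsections \ref{S:early} and
\ref{S:fore}. Proposition~\ref{P:order} and Theorem~\ref{T:main} are proved in
Subsection~\ref{S:phase}.

\section{Proofs}

In Subsections \ref{S:graph}--\ref{S:fore} we assume \eqref{mon}, \eqref{weak} and
$\de\leq N+1$. All initial states there are finite, so all processes are
nonexplosive jump processes. A change of the state of one site is called a
\emph{flip}. Constants never depend on the graph, on $\de$ or $\ga$, or on the
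initial state.

\subsection{Graphical representations}\label{S:graph}

In this subsection we collect three estimates. We need a slightly larger class of
graphical representations. We call a representation \emph{admissible} if it has
the following form.
\begin{itemize}
\item The sites receive independent Poisson processes of marks, with a possibly
time-dependent intensity of at most $R:=2(N+2)$ per site.
\item A death mark empties its site. A birth mark at $j$ carries a nondecreasing
$\{0,1\}$-valued function of $x\cap\Ni_j$ that vanishes at $\emptyset$, and it
occupies $j$ if this function equals one.
\item The resulting birth rate at $j$ increases by at least $\la/2$ whenever an
empty neighbour of $j$ is filled.
\end{itemize}
The standard representation is admissible, also after its intensities are
multiplied by factors in $[\frac12,\frac32]$ that depend on site and time.

A \emph{path} is a sequence of marks with increasing times, such that consecutive
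marks are at equal or adjacent sites. It is a path \emph{from $x$} if its first
mark is within distance one of $x$, and a path \emph{to $B$} if its last mark is
at a site in $B$. By induction, every mark that causes a flip of $X^x$ is the last
mark of a path from $x$. Similarly, disagreements between two processes that use
the same marks spread only along paths. The expected number of paths with $n$
marks in a given time interval of length $t$, whose first (or last) mark is within
distance one of a given site, is at most
\begin{equation}\label{paths}
\frac{\big((N+1)Rt\big)^n}{n!}\leq\Big(\frac{K_0t}{n}\Big)^n,
\qquad K_0:=e(N+1)R.
\end{equation}
There is a lower bound of the same form.

\begin{lemma}[Reaching a site]\label{L:reach}
Let $c_0:=\frac12\la e^{-3(N+1)}$. If $r$ is an integer, $d(j,x)\leq r$ and
$1\leq t\leq r$, then
\[
\P^x\big[j\in X_s\ \forall s\in[t,t+1]\big]\geq(c_0t/r)^r.
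\]
\end{lemma}

\begin{proof}
Choose sites $i_0\in x,i_1,\ldots,i_r=j$ such that consecutive ones are equal or
adjacent, and divide $[0,t]$ into $r$ equal intervals. In the $a$-th interval we
ask for a birth mark at $i_a$ with label at most $\la$, and for no death marks at
$i_{a-1}$ and $i_a$. This has probability at least $\frac12\la(t/r)e^{-2\de}$.
Finally we ask for no death mark at $j$ during $[t,t+1]$.
\end{proof}

The third estimate says that certain weights cannot force a site to carry many
marks, however small their expectation is. A \emph{gap} of a trajectory at $j$ in
a time interval $I$ is the period between a death at $j$ and the next birth at
$j$, where both flips occur in $I$. \emph{Filling} the gap means deleting these
two flips and leaving the rest of the trajectory unchanged.

\begin{lemma}[Few marks]\label{L:few}
Let $X\subset X'$ be two processes constructed from the same admissible
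representation. Let $I\subset[0,T]$ be an interval of length at most one and let
$\nu$ be the number of marks at a site $j$ during $I$. Assume that either
\begin{itemize}
\item[{\rm(a)}] $g=f(X'_T)-f(X_T)$ with $f$ bounded and nondecreasing, or
\item[{\rm(b)}] $X=X'$ and $g\geq0$ is a bounded function of $(X_t)_{t\leq T}$
that does not decrease when a gap at $j$ in $I$ is filled.
\end{itemize}
Then $\E[\nu g]\leq C\,\E[g]$, where $C$ depends only on $N$ and $\la$.
\end{lemma}

\begin{proof}
Say that a site has type $0$, $1$ or $2$ according to the number of processes in
which it is occupied. Let $\tau_i$ be the first time in $I$ at which $i$ has type
$1$, or $\sup I$ if there is none, and let $\nu_i$ be the number of marks at $i$
in $I$ after $\tau_i$. We claim that
\begin{equation}\label{after}
\E[\nu_ig]\leq Re^R\,\E[g].
\end{equation}
In case (b) we have $\nu_i=0$. In case (a), let $\tilde g$ be the value of $g$
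after these $\nu_i$ marks have been deleted. The deletion keeps $i$ at type $1$
for the rest of $I$, so it increases $X'$ and decreases $X$. Hence
$g\leq\tilde g$, with equality if $\nu_i=0$. Given the marks up to the stopping
time $\tau_i$, the variable $\nu_i$ is Poisson with mean at most $R$ and is
independent of $\tilde g$. Therefore $\E[\nu_ig]\leq R\,\E[\tilde g]$ and
$\E[g]\geq e^{-R}\E[\tilde g]$, which gives \eqref{after}.

Next, let $H$ be the number of gaps at $j$ in $I$ before $\tau_j$. These are the
same for $X$ and $X'$. Let $Q$ be the number of transitions $0\mapsto1$ at
neighbours of $j$ during $I$. Since $Q\leq\sum_{i\in\Ni_j}(1+\nu_i)$,
\eqref{after} gives $\E[Qg]\leq C\,\E[g]$.

The law of the pair $(X,X')$ on $[0,T]$ has a density with respect to Lebesgue
measure on the jump times, namely the product of the rates of the jumps that
occur, times the exponential of minus the integrated total jump rate. We compare
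this density before and after filling all $H$ gaps in both processes. Filling
removes $2H$ factors, each at most $R$. It does not change the rates of the
remaining deaths, and it does not lower the rates of transitions to type $2$. A
transition $0\mapsto1$ is possible only at a site that has a neighbour of type
$1$, and then its rate lies in $[\la/2,R]$ both before and after filling. The
integrated total rate changes by at most $(N+1)R$.

Filling does not decrease $g$. Moreover, a trajectory with $H=n$ is determined by
the filled trajectory and $2n$ ordered times in $I$. It follows that
\[
\E\big[g1_{\{H=n,\ Q\leq n\}}\big]
\leq e^{(N+1)R}\,\frac{R^{2n}(2R/\la)^n}{(2n)!}\,\E[g].
\]
Multiplying by $n$ and summing, we get $\E[Hg]\leq\E[Qg]+C\,\E[g]$. The type of
$j$ changes at most $2H+3+\nu_j$ times during $I$. Given the trajectory of the
pair, the marks at $j$ that change nothing form a Poisson process of intensity at
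most $R$. Adding these contributions proves the lemma.
\end{proof}

\subsection{The comparison theorem}\label{S:comp}

In this subsection we prove Theorem~\ref{T:comp}, assuming one proposition. A
\emph{cell} $c=(j,m)$, with $j\in\La$ and $m\geq0$ an integer, is the set
$\{j\}\times[m,m+1)$. We use modulations that take a constant value $\xi_c$ on
each cell.

Fix $T$, $y$ and $f$ as in the theorem, and a finite set $\La'\supset y$. Let $Z$
be the process with modulation $\xi$, started in $y$, with births allowed only in
$\La'$. Then
\[
\Phi(\xi):=\E_\xi\big[f(Z_T)\big]
\]
is a function of finitely many variables $\xi_c\in[-\la/2,\la/2]$. We write
$\partial_c$ for the derivative with respect to $\xi_c$.

\begin{lemma}[Second-order bound]\label{L:taylor}
The function $\Phi$ is smooth and nondecreasing. There is a $C_1=C_1(N,\la)$ such
that if $\xi$ and $\xi+h$ lie in the domain of $\Phi$ and $\sum_c|h_c|\leq2$, then
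for any real numbers $\ell_c$,
\begin{equation}\label{taylor}
\Phi(\xi+h)-\Phi(\xi)\leq\sum_c\partial_c\Phi(\xi)
\Big\{h_c+C_1|h_c|\sum_{c':\,\ell_{c'}\geq\ell_c}|h_{c'}|\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weak}~(i), the rates $b_j(x)-\la1_{\{x\sim j\}}$ satisfy \eqref{mon}.
Take their standard representation and add, at rate $\la+\xi_c$ in each cell
$c=(j,m)$, \emph{arrows}: birth marks that occupy $j$ as soon as one neighbour is
occupied. This is an admissible representation of $Z$ on the graph $\La'$.

We cut all cells off at time $T$. Let $\nu_c$ be the number of arrows in $c$ and
let $|c|\leq1$ be its length. Let $g_p\geq0$ be the increase of $f(Z_T)$ caused by
an extra arrow at the space-time point $p$. Differentiating the Poisson density
and using Mecke's formula, we find
\[
\partial_c\Phi=\int_c\E_\xi[g_p]\,\di p,\qquad
\partial_{c'}\partial_c\Phi
=\int_c\E_\xi\Big[\Big(\frac{\nu_{c'}}{\la+\xi_{c'}}-|c'|\Big)g_p\Big]\di p.
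\]
Split $c'$ at the time $t$ of $p$. For the part after $t$, condition on the past
at time $t$ and apply Lemma~\ref{L:few}~(a). For the part before $t$, apply
Lemma~\ref{L:few}~(b) to $\E_\xi[g_p\,|\,Z_t]$, which is not affected by filling
earlier gaps. This gives $\E_\xi[\nu_{c'}g_p]\leq C\,\E_\xi[g_p]$ and hence
\[
|\partial_{c'}\partial_c\Phi|\leq C\,\partial_c\Phi\qquad\mbox{for all }c,c'.
\]
By Gronwall's inequality, $\partial_c\Phi\leq e^{2C}\partial_c\Phi(\xi)$ on the
segment from $\xi$ to $\xi+h$. Now apply Taylor's formula, and bound each mixed
derivative in terms of the first derivative for the cell that has the smaller
value of $\ell$.
\end{proof}

Let $X=X^x$ and let $(\Fi_s)$ be its natural filtration. For a cell $c=(j,m)$, let
$A_c$ be the indicator of the event that $X_t\sim j$ for some $t\in[m,m+1)$, and
let $O_c$ be the indicator of the event that $j\in X_t$ for all $t\in[m,m+1)$. Set
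\[
\ell_c(i,s):=d(i,j)+m+1-s.
\]
If $\ka\geq\log(2N)$, then summing two geometric series gives
\begin{equation}\label{four}
\sum_{c=(j,m):\ m+1\geq s}e^{-\ka\ell_c(i,s)}\leq4.
\end{equation}

\begin{proposition}[Forecasts]\label{P:fore}
For each $\ka\geq\log(2N)$ there is a $K=K(N,\la,\ka)$ such that for each cell
$c=(j,m)$, there is an adapted cadlag process $(M^c_s)_{0\leq s\leq m+1}$ of
integrable variation with the following properties.
\begin{itemize}
\item[{\rm(i)}] $M^c_{m+1}\geq A_c-KO_c$.
\item[{\rm(ii)}] $|M^c_s|\leq Ke^{-2\ka(m+1-s)}$.
\item[{\rm(iii)}] At integer times $\De M^c_s\leq0$. All other jumps of $M^c$
occur at flips of $X$, and if site $i$ flips at time $s$, then
$|\De M^c_s|\leq Ke^{-2\ka\ell_c(i,s)}$.
\item[{\rm(iv)}] For each integer $0\leq n\leq m$, the process
\[
M^c_s+\tfrac12\sum_{\text{\rm flips }(i,s'):\ n<s'\leq s}
e^{-\ka\ell_c(i,s')}|\De M^c_{s'}|\qquad(n\leq s<n+1)
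\]
is a supermartingale.
\end{itemize}
\end{proposition}

We postpone the construction of these processes and first use them.

\begin{proof}[Proof of Theorem~\ref{T:comp}]
Increasing $\ka$ strengthens the claim, so we may assume $\ka\geq\log(2N)$. Choose
$\ga_0>0$ such that
\[
\ga_0K\leq\eps\quad\mbox{and}\quad4C_1\ga_0K\leq\tfrac12.
\]
Condition \eqref{weak}~(ii) remains true if $\ga$ is increased, so we may take
$\ga=\ga_0$. Define random modulations by
\[
\xi^s_c:=\ga M^c_{s\wedge(m+1)}\qquad\big(c=(j,m),\ 0\leq s\leq\infty\big).
\]
By (ii), these take values in $[-\la/2,\la/2]$. The modulation $\xi^0$ is
deterministic and is bounded above by $\eps e^{-\ka t}$.

\medskip\noindent\emph{Step 1: domination given the environment.}
Independently of $X$, take death marks of rate $\de$ and birth marks of rate two,
with labels $U$ that are uniform on $[0,2]$. We use them to construct processes
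$D$ and $Z$ with $D_0=y\setminus x$ and $Z_0=y$. Death marks act on both. A birth
mark at $j$ in the cell $c$ adds $j$ to $D$ if $j\notin X$ and
$U\leq b_j(X\cup D)-b_j(X)$. It adds $j$ to $Z$ if
$U\leq b_j(Z)+\xi^\infty_c1_{\{Z\sim j\}}$. Finally, a site is removed from $D$
when it enters $X$.

Then $(X,X\cup D)$ has the same jump rates as $(X^x,X^{x\cup y})$. Given the whole
trajectory of $X$, the process $Z$ has modulation $\xi^\infty$. If $j\notin X$ at
the time of a birth mark in $c$, then $O_c=0$, so $\xi^\infty_c\geq\ga A_c$ by
(i). If also $D\subset Z$, then \eqref{weak}~(ii) gives
\[
b_j(X\cup D)-b_j(X)\leq b_j(D)+\ga1_{\{X\sim j\}}1_{\{D\sim j\}}
\leq b_j(Z)+\xi^\infty_c1_{\{Z\sim j\}}.
\]
Hence $D\subset Z$ at all times. Up to time $T$ the process $Z$ visits only
finitely many sites. Letting $\La'\uparrow\La$, we see that it suffices to prove,
for each finite $\La'$, that
\begin{equation}\label{aim}
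\E\big[\Phi(\xi^\infty)\big]\leq\Phi(\xi^0).
\end{equation}

\medskip\noindent\emph{Step 2: revealing the environment.}
We show that $\E[\Phi(\xi^s)]$ is nonincreasing in $s$. At integer times
$\Phi(\xi^s)$ can only jump down, by (iii). Suppose that site $i$ of $X$ flips at
time $s$, and write $\ell_c=\ell_c(i,s)$. By (iii) and \eqref{four},
\[
\sum_c|\De\xi^s_c|\leq4\ga K\leq2\quad\mbox{and}\quad
\sum_{c':\,\ell_{c'}\geq\ell_c}|\De\xi^s_{c'}|\leq4\ga Ke^{-\ka\ell_c}.
\]
By Lemma~\ref{L:taylor} and the choice of $\ga_0$,
\[
\Phi(\xi^s)-\Phi(\xi^{s-})\leq\ga\sum_{c:\ m+1>s}\partial_c\Phi(\xi^{s-})
\big\{\De M^c_s+\tfrac12e^{-\ka\ell_c}|\De M^c_s|\big\}.
\]
Between flips the ordinary chain rule applies. Thus, if $\tilde M^c$ denotes the
supermartingale in (iv), then for $n\leq s<n+1$,
\[
\Phi(\xi^s)-\Phi(\xi^n)\leq\ga\sum_{c:\ m\geq n}
\int_{(n,s]}\partial_c\Phi(\xi^{s'-})\,\di\tilde M^c_{s'}.
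\]
Only finitely many integrands are nonzero, and they are bounded, nonnegative and
predictable. The right-hand side therefore has nonpositive expectation. Since
$\Phi(\xi^s)=\Phi(\xi^\infty)$ for $s\geq T+1$, this proves \eqref{aim}.
\end{proof}

\subsection{Early arrival}\label{S:early}

In this subsection we prove the estimate on which the forecasts rest. Fix a site
$j$ and write $B_r:=\{i:d(i,j)\leq r\}$. For a process started at time zero, we
put $X_s:=\emptyset$ for $s<0$, and we write $X_{\cdot-u}$ for the trajectory
$s\mapsto X_{s-u}$. Thus an event holds for $X_{\cdot-u}$ if it happens $u$ time
units earlier for $X$.

\begin{lemma}[Early arrival]\label{L:early}
For each $\beta>0$ there is a $V_0=V_0(N,\beta)$, and for each $V_1\geq V_0$ there
is a $C=C(N,\beta,V_1)$, with the following property. Let $t\geq1$ and assume that
$r:=d(j,x)\in[V_0t,V_1t]$. Let $F$ be a measurable $[0,1]$-valued function of
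$(X_s\cap B_{r/2})_{s\leq t}$ that vanishes unless the trajectory meets $B_1$.
Then
\begin{equation}\label{early}
\E^x\big[F(X)\big]\leq C\,\E^x\big[F(X_{\cdot-2})\big]+C(\beta t/r)^r.
\end{equation}
\end{lemma}

\begin{proof}
We will find many short time intervals that can be cut out of the graphical
representation without any effect on $B_{r/2}$ other than a time shift.

Let $\eta\in(0,1/40)$ be a small constant, chosen below in terms of $N$ and
$\beta$, and put $V_0:=1/\eta$. Fix $0<u\leq\eta/V_1$ such that $2/u$ is an
integer. Writing $v:=t/r$, we have $v\leq\eta$, $u\leq\eta v$ and $r\geq40$. It is
enough to prove \eqref{early} with $X_{\cdot-u}$ in place of $X_{\cdot-2}$.
Indeed, $X\mapsto F(X_{\cdot-u})$ again satisfies the assumptions, so the
inequality can be applied $2/u$ times.

All paths in this proof lie in the time interval $[0,t]$. If $F(X)>0$, then there
is a path from $x$ to $B_1$. Let $\pi=(p_1,\ldots,p_L)$ be such a path with the
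least number of marks, and let $i_a$ and $s_a$ be the site and time of $p_a$. Then
\begin{equation}\label{where}
r-a\leq d(j,i_a)\leq L-a+1,
\end{equation}
and in particular $L\geq r-1$. We call $(s_a,s_{a+1})$ the $a$-th \emph{step}. A
\emph{bypass} is a path that begins with some $p_a$, ends with some $p_b$, and has
at least one interior mark, none of which belongs to $\pi$. It \emph{covers} the
steps $a,\ldots,b-1$. By the minimality of $\pi$, it has at least
$\max(1,b-a-1)\geq(b-a)/2$ interior marks.

\medskip\noindent\emph{Step 1: exceptional configurations.}
We call the configuration of marks \emph{bad} if $\pi$ exists and one of the
following holds:
\begin{itemize}
\item[(B1)] $L\geq2r$;
\item[(B2)] at least $r/40$ steps have length less than $2u$;
\item[(B3)] some path to $B_{2r}$ with $\lceil r/8\rceil$ marks has no mark in
common with $\pi$;
\item[(B4)] at least $r/40$ steps are covered by bypasses.
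\end{itemize}
We bound these events by first moments, using Mecke's formula. Here $K$ denotes
constants that depend only on $N$, and $\eta$ is small in terms of $N$.

By \eqref{paths}, (B1) has probability at most
$(K_0v)^{2r}\leq(Kv)^r\eta^r$. Now fix $L$ with $r-1\leq L<2r$. The expected
number of paths to $B_1$ with $L$ marks is at most $(2K_0v)^L$.

For (B2), let $q:=\lceil r/40\rceil$ and note that $L-q\geq r/2$. There are at
most $2^L$ ways to choose $q$ short steps. The expected number of such paths is
therefore at most
\[
2^L\big((N+1)R\big)^L(2u)^q\frac{t^{L-q}}{(L-q)!}\leq(Kv)^L\eta^{r/40}.
\]

For (B3), the two paths use different marks, so their expected numbers multiply.
The second path contributes a factor of at most
$(N+1)^{2r}(8K_0\eta)^{r/8}$.

For (B4), take a minimal family of bypasses that covers all covered steps, and
order it by starting point. Those in odd positions cover pairwise disjoint sets of
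steps, and so do those in even positions. One of these two subfamilies covers at
least $r/80$ steps. Its members occupy disjoint time intervals and have
$n\geq r/160$ interior marks in total. There are at most $4^L$ choices for their
endpoints on $\pi$. Given $\pi$, these endpoints and the $n$ times, the sites of
the interior marks can be chosen in at most $(N+1)^n$ ways. So the bypasses
contribute a factor of at most
\[
4^L\sum_{n\geq r/160}(K_0t/n)^n\leq2\cdot4^L(160K_0\eta)^{r/160}.
\]

Summing over $L\geq r-1$ and using $1/v\leq V_1$, we obtain
\begin{equation}\label{bad}
\P[\mbox{bad}]\leq KV_1(Kv)^r\eta^{r/160}\leq KV_1(\beta v)^r,
\end{equation}
where the last inequality holds if $\eta$ is small enough. This fixes $\eta$.

\medskip\noindent\emph{Step 2: free steps.}
Assume that $\pi$ exists and that the configuration is not bad. There are at least
$r/10$ integers $a\in[r/8,r/4]$. For at least $r/20$ of them, step $a$ has length
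at least $2u$ and is not covered. Fix such an $a$. We claim that
\begin{equation}\label{free}
\begin{array}{l}
\mbox{every path $\pi'$ from $x$ to $B_{r/2}$ ends no earlier than $s_{a+1}$}\\
\mbox{and has no mark in the time interval $(s_a,s_{a+1})$.}
\end{array}
\end{equation}

Suppose first that $\pi'$ contains no $p_b$ with $b>a$. Consider the part of
$\pi'$ after its last common mark with $\pi$, or all of $\pi'$ if there is no such
mark. By \eqref{where}, this part starts at distance at least $3r/4-1$ from $j$,
so it has at least $r/4$ marks. Then (B3) holds, a contradiction. Hence there is a
smallest $b>a$ such that $p_b$ belongs to $\pi'$. This proves the first half of
\eqref{free}.

Suppose next that $\pi'$ has a mark in $(s_a,s_{a+1})$. If $\pi'$ contains some
$p_{a'}$ with $a'\leq a$, then its part from the last such mark to $p_b$ is a
bypass covering step $a$, which is impossible. Otherwise, the part of $\pi'$
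before $p_b$ is disjoint from $\pi$. By the minimality of $\pi$ it has at least
$b-1\geq r/8$ marks, and by \eqref{where} it ends in $B_{2r}$. Again (B3) holds.
This contradiction completes the proof of \eqref{free}.

\medskip\noindent\emph{Step 3: cutting out time.}
Call $s$ \emph{good} if $[s,s+u]$ lies in one of the steps found in Step~2. If
$\pi$ exists and the configuration is not bad, then the set of good times has
Lebesgue measure at least $ur/20$.

Let $s$ be good and delete all marks, at all sites, with times in $[s,s+u]$. This
does not change the process on $B_{r/2}\times[0,t]$. Indeed, a disagreement there
could be traced back along a path to a deleted mark that causes a flip of $X$.
That mark is the end of a path from $x$, and joining the two paths would
contradict \eqref{free}. It also follows from \eqref{free} that $B_{r/2}$ is empty
up to time $s+u$.

For any fixed $s$, let $X^{(s)}$ be the process obtained by deleting the marks in
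$[s,s+u]$ and moving all later marks earlier by $u$. It has the same law as $X$.
We have just seen that $F(X)=F(X^{(s)}_{\cdot-u})$ if $s$ is good. Hence
\[
\frac{ur}{20}\,\E\big[F(X)1_{\{\text{not bad}\}}\big]
\leq\int_0^t\E\big[F(X)1_{\{s\text{ good}\}}\big]\di s
\leq t\,\E\big[F(X_{\cdot-u})\big].
\]
Together with \eqref{bad} and $t\leq r$, this proves the lemma.
\end{proof}

\subsection{Construction of the forecasts}\label{S:fore}

In this subsection we prove Proposition~\ref{P:fore}. Fix $c=(j,m)$. We shift time
so that the cell becomes $\{j\}\times[0,1)$ and $X$ starts at time $-m$, and we
drop the index $c$. Balls are centred at $j$. By \emph{slab $n$} we mean the time
interval $[-n,-n+1)$. Constants $C$ may depend on $N$, $\la$ and $\ka$.

Put $\beta:=\frac12c_0e^{-48\ka}$ and let $V_0$ be as in Lemma~\ref{L:early}.
Choose integers $V'\geq V\geq2V_0$ such that
\begin{equation}\label{VV}
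4K_0/V\leq e^{-384\ka}\quad\mbox{and}\quad
(K_0/V')^{V'}\leq e^{-24\ka V}\big(c_0/(2V)\big)^V.
\end{equation}
For $k\geq1$ we set
\[
s_k:=-2^{k+1},\qquad L_k:=\{2^k,\ldots,2^{k+1}-1\},\qquad
\eps_k:=e^{-24\ka V2^k}.
\]

We split the event $A=1$ according to the smallest scale on which the environment
was close to $j$. Let $\sigma_k(n):=1$ if $X$ meets $B_{V2^k}$ during slab $n$ or
if $n>m$, and let $\sigma_k(n):=0$ otherwise. Define
\begin{align*}
\varphi_k&:=2^{-k}\sum_{n\in L_k}\sigma_k(n),&
W_k&:=\prod_{l=1}^k(1-\varphi_l),\\
\varphi'_k&:=2^{-k}\sum_{n\in L_k}\sigma_k(n+2),&
W'_k&:=\prod_{l=1}^k(1-\varphi'_l),
\end{align*}
where $W_k=W'_k=1$ for $k\leq0$, and
\[
F^+_k:=A\,\varphi_kW_{k-1},\qquad
F^-_k:=O\,\big(\varphi_kW'_{k-3}+\eps_k\big)\qquad(k\geq1).
\]
Then
\begin{equation}\label{sums}
\sum_{k\geq1}F^+_k=A\quad\mbox{and}\quad\sum_{k\geq1}F^-_k\leq6\,O.
\end{equation}
The first sum telescopes, and $\varphi_k=1$ for large $k$. For the second, note
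that $\varphi_k\leq\varphi'_k+2^{1-k}$ and $\sum_k\eps_k\leq1$. Moreover, the sum
of $\varphi'_kW'_{k-3}\leq W'_{k-3}-W'_k$ over $k\geq1$ is at most three.

The next lemma says that on each scale, the loss pays for the gain.

\begin{lemma}[Comparison on one scale]\label{L:scale}
If $s_k\geq-m$, then
$\E[F^+_k\,|\,\Fi_{s_k}]\leq C\,\E[F^-_k\,|\,\Fi_{s_k}]$.
\end{lemma}

\begin{proof}
Let $q_k:=(c_0/(2V))^{V2^k}$. For $n\in L_k$, apply Lemma~\ref{L:reach} at the
first time in slab $n$ at which $X$ meets $B_{V2^k}$. The time that then remains
until zero lies in $[2^{k-1},2^{k+1}]$. Averaging over $n$ gives
\begin{equation}\label{crude}
q_k\,\E[\varphi_k\,|\,\Fi_{s_k}]\leq\E[O\,|\,\Fi_{s_k}].
\end{equation}
This proves the lemma for $k=1$, since $F^+_1\leq\varphi_1$ and
$F^-_1\geq\eps_1O$.

Let $k\geq2$ and $n\in L_{k-1}$. Write $t:=n+1\in(2^{k-1},2^k]$ and
$r:=d(j,X_{-n})$, and let $E_n$ be the event that $r>V2^{k-1}$. We claim that on
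$E_n$,
\begin{equation}\label{onE}
\E\big[AW_{k-3}\,\big|\,\Fi_{-n}\big]
\leq C\,\E\big[O(W'_{k-3}+\eps_k)\,\big|\,\Fi_{-n}\big]+\eps_kq_k.
\end{equation}

If $r>V'2^k$, then $A=1$ requires a path to $B_1$ with $V'2^k$ marks in the time
interval $[-n,1]$. By \eqref{paths} and \eqref{VV}, this has probability at most
$\eps_kq_k$.

Otherwise $V/2\leq r/t\leq2V'$, and we apply Lemma~\ref{L:early} with $V_1=2V'$ to
the process started at time $-n$ and to $F=AW_{k-3}$. This function depends only
on the trajectory in $B_{r/2}$. We have $F(X_{\cdot-2})=A'W'_{k-3}$, where $A'$ is
the indicator of the event that $X\sim j$ at some time in $[-2,-1)$. The slabs
that occur in $W'_{k-3}$ have numbers at most $2^{k-2}+1\leq n$, so they lie after
time $-n$. We obtain
\[
\E\big[AW_{k-3}\,\big|\,\Fi_{-n}\big]
\leq C\,\E\big[A'W'_{k-3}\,\big|\,\Fi_{-n}\big]+C(\beta t/r)^r.
\]
The variable $W'_{k-3}$ is $\Fi_{-2}$-measurable. Applying Lemma~\ref{L:reach}
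with radius two, at the first time in $[-2,-1)$ at which $X\sim j$, we can replace
$A'$ by $O$ at the cost of a constant factor. Applying the same lemma at time
$-n$, and using $n\geq t/2$ and $r>V2^{k-1}$, we get
\[
(\beta t/r)^r\leq e^{-48\ka r}(c_0n/r)^r\leq\eps_k\,\E[O\,|\,\Fi_{-n}].
\]
This proves \eqref{onE}.

Since $W_{k-1}\leq(1-\varphi_{k-1})W_{k-3}$ and
$1-\sigma_{k-1}(n)\leq1_{E_n}$, we have
\[
F^+_k\leq2^{1-k}\sum_{n\in L_{k-1}}\varphi_k1_{E_n}AW_{k-3}.
\]
Here $\varphi_k1_{E_n}$ is $\Fi_{-n}$-measurable. We insert \eqref{onE} and use
\eqref{crude} for its last term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:fore}]
To obtain the extra drift in (iv), we forecast gains with slightly faster clocks
and losses with slightly slower ones. Set
\[
w(i,s):=\tfrac12e^{-\ka(d(i,j)+n)}\quad(s\mbox{ in slab }n,\ n\geq0),\qquad
a(s):=2R\sum_i\int_s^1w(i,s')\,\di s'.
\]
Then $w(i,s)\geq\frac12e^{-\ka\ell(i,s)}$, and $a(s)\leq4R$ by the computation in
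\eqref{four}. For $z\in[-1,1]$, let $\P_z$ be the law under which the intensity of
all marks at $(i,s)$ is multiplied by $1+zw(i,s)$.

Let $F$ be one of the functions $F^\pm_k$. It does not decrease when a gap inside
a slab is filled. Differentiating the Poisson density and applying
Lemma~\ref{L:few}~(b) in each cell, we find for integer $s\geq-m$ that
\[
\Big|\frac{\partial}{\partial z}\E_z[F\,|\,\Fi_s]\Big|
\leq C\,\E_z[F\,|\,\Fi_s],
\]
since $w$ is summable over the cells. So $\E_{\pm1}[F\,|\,\Fi_s]$ and
$\E[F\,|\,\Fi_s]$ agree up to bounded factors. By Lemma~\ref{L:scale}, there is
therefore a $K_1=K_1(N,\la,\ka)$ such that
\begin{equation}\label{K1}
e^{4R}\,\E_1[F^+_k\,|\,\Fi_{s_k}]\leq K_1e^{-4R}\,\E_{-1}[F^-_k\,|\,\Fi_{s_k}]
\qquad(s_k\geq-m).
\end{equation}
For $-m\leq s\leq1$ we define
\begin{equation}\label{Mdef}
M_s:=e^{a(s)}\,\E_1\Big[\sum_{k:\,s_k\leq s}F^+_k\,\Big|\,\Fi_s\Big]
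-K_1e^{-a(s)}\,\E_{-1}\Big[\sum_{k:\,s_k\leq s}F^-_k\,\Big|\,\Fi_s\Big].
\end{equation}
This process is bounded by \eqref{sums}. Between integer times, the conditional
expectations are bounded martingales (under $\P_{\pm1}$) of a jump process whose
total jump rate is at most $(N+1)R|X_s|$. They are therefore absolutely continuous
between flips and have integrable variation. They do not jump at deterministic
times. At time $s_k$ the terms with index $k$ enter \eqref{Mdef}, and by
\eqref{K1} the resulting jump is nonpositive. We now check the remaining claims.

\medskip\noindent\emph{Property (i).} By \eqref{sums}, $M_1\geq A-6K_1O$.

\medskip\noindent\emph{Property (ii).} Write $t:=1-s$. We prove the stronger bound
\begin{equation}\label{decay}
|M_s|\leq Ce^{-6\ka Vt},
\end{equation}
whatever the past of $X$. We may assume $t\geq64$. All $k$ in \eqref{Mdef} satisfy
$2^k\geq t/4$, so the terms $\eps_k$ add up to at most $2e^{-6\ka Vt}$. Choose
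$l\geq1$ with $t/64<2^l\leq t/32$. Then $l\leq k-3$, so all other terms contain
the factor $A(1-\varphi_l)$ or the factor $O(1-\varphi'_l)$. These vanish unless
$B_{V2^l}$ is empty at some time in $[-2^{l+1}-1,0]$ and $B_1$ is visited later,
before time one. This requires a path to $B_1$ with $V2^l$ marks in the time
interval $[-2^{l+1}-1,1]$, which lies after $s$ and has length at most
$4\cdot2^l$. By \eqref{paths} and \eqref{VV}, the probability of such a path under
$\P_{\pm1}$ is at most
\[
(4K_0/V)^{V2^l}\leq e^{-6\ka Vt}.
\]
In view of \eqref{sums}, this proves \eqref{decay}.

\medskip\noindent\emph{Property (iii).} Suppose that site $i$ flips at time $s$.
Put $r:=d(i,j)$, so that $\ell(i,s)=r+t$. If $r<2Vt+2$, then
$\ell(i,s)\leq3Vt+2$ and the claim follows from \eqref{decay}.

Assume $r\geq2Vt+2$. Slab $n$ meets $[s,1)$ only if $n<t$, and $\sigma_l(n)$ is
used only for $n\geq2^l$. From time $s$ on, the functions $F^\pm_k$ therefore see
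only the ball of radius $\max(Vt,1)\leq r/2$. Run the processes with and without
the flip, using the same marks. All $F^\pm_k$ agree for the two unless there is a
path from $\{i\}$ with $\lceil r/2\rceil$ marks in $[s,1]$. By \eqref{paths},
\eqref{VV} and $\ell(i,s)\leq2r$,
\[
|\De M_s|\leq C(K_0/V)^{r/2}\leq Ce^{-2\ka\ell(i,s)}.
\]

\medskip\noindent\emph{Property (iv).} Between two integer times, write
$M=e^au^+-K_1e^{-a}u^-$, where $u^\pm$ is a nonnegative $\P_{\pm1}$-martingale.
Under $\P_{\pm1}$ the flip rates are $1\pm w$ times those under $\P$. Hence
\[
\pm u^\pm+\sum_{\rm flips}w\,\De u^\pm
\]
is a $\P$-martingale. Since $u^\pm\geq0$, we have
$|\De u^\pm_s|\leq\De u^\pm_s+2u^\pm_{s-}$. Each site flips at rate at most $R$,
so the compensator of $\sum_{\rm flips}2wu^\pm_{s-}$ grows at rate at most
$-a'(s)u^\pm_s$. On the other hand,
\[
\di\big(\pm e^{\pm a}u^\pm\big)=e^{\pm a}\big(\pm\di u^\pm+a'u^\pm\,\di s\big).
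\]
It follows that for both signs,
\[
\pm e^{\pm a}u^\pm+\sum_{\rm flips}w\,e^{\pm a}|\De u^\pm|
\]
is a $\P$-supermartingale. Add the first of these to $K_1$ times the second, and
use that $|\De M|\leq e^a|\De u^+|+K_1e^{-a}|\De u^-|$ and
$w\geq\frac12e^{-\ka\ell}$. This gives (iv).
\end{proof}

\subsection{The phase transition}\label{S:phase}

In this subsection we prove Proposition~\ref{P:order} and Theorem~\ref{T:main}.
The following lemma is an abstract form of the argument in \cite{Swa18}.

\begin{lemma}[Subharmonic functions and survival]\label{L:sub}
Let $G_\de=G^\uparrow+\de G^\downarrow$ generate nonexplosive Markov chains on a
countable set, with finitely many transitions out of each state and with a trap
$o$. Let $h\geq0$ satisfy $h(o)=0$. Assume that for some $H>0$, the function $h$
changes by an amount in $[0,H]$ in each transition of $G^\uparrow$, and by an
amount in $[-H,0]$ in each transition of $G^\downarrow$. If $G_{\de_1}h\geq0$ and
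$0<\de<\de_1$, then the chain with generator $G_\de$ started in $y$ avoids $o$
forever with probability at least $1-(\de/\de_1)^{h(y)/(2H)}$.
\end{lemma}

\begin{proof}
Define $z>0$ by $e^{2zH}=\de_1/\de$ and put $f:=1-e^{-zh}$. For $0\leq a\leq H$ we
have $1-e^{-za}\geq zae^{-zH}$ and $e^{za}-1\leq zae^{zH}$. Hence
\[
G_\de f\geq ze^{-zh}\big(e^{-zH}G^\uparrow h+\de e^{zH}G^\downarrow h\big)
=ze^{-zh-zH}G_{\de_1}h\geq0.
\]
Thus $f$, evaluated along the chain, is a submartingale with values in $[0,1]$.
Since $f(o)=0$, the probability of not being in $o$ at any given time is at least
$f(y)$.
\end{proof}

From now on the system is homogeneous. By translation invariance,
\begin{equation}\label{mtp}
\sum_i\P^{\{i\}}[j\in X_t]=\sum_i\P^{\{0\}}[i^{-1}j\in X_t]=\chi_t
\qquad(j\in\La).
\end{equation}
We write $S_T:=\int_0^T\chi_t\,\di t$. By monotonicity, it suffices to prove the
lower bounds on $\theta$ and $\rho$ for $\de>0$.

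\begin{proof}[Proof of Proposition~\ref{P:order}]
Since $\chi_t\geq\theta$, we have $\dc'\leq\de_\ast$. For the rest we use the
monotone dual in the form of \cite[Section~1.3]{LS23}. The marks at a given site
act through finitely many monotone maps $m$. The dual is a nonexplosive chain
$(Y_t)_{t\geq0}$ on the countable set of nondecreasing $\{0,1\}$-valued functions
$\phi$ that depend on finitely many sites and satisfy $\phi(\emptyset)=0$. It
jumps from $\phi$ to $\phi\circ m$ at the rate of $m$, and
\[
\E^x[\phi(X_t)]=\E^\phi[Y_t(x)].
\]
Let $\phi_j(x):=1_{\{j\in x\}}$. Taking $x=\La$, we see that $\rho$ is the
probability that the dual, started in $\phi_0$, never reaches the zero function.

Fix $0<\de<\de_1<\de_\ast$. For the process with death rate $\de_1$, set
\[
h_T(\phi):=\frac1{S_T}\int_0^T\sum_i\E^{\{i\}}\big[\phi(X_t)\big]\,\di t.
\]
By \eqref{mtp}, $h_T(\phi_j)=1$ for all $j$. If $\phi$ depends only on the sites
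in a finite set $J$, then $\phi\leq\sum_{j\in J}\phi_j$ and so
$h_T(\phi)\leq|J|$. For a birth map $m$ and the death map $m'$ at $j$,
\[
0\leq\phi\circ m-\phi\leq\sum_{i\in\Ni_j}\phi_i\quad\mbox{and}\quad
0\leq\phi-\phi\circ m'\leq\phi_j.
\]
Hence $h_T$ satisfies the increment bounds of Lemma~\ref{L:sub} with $H=N$. Since
$h_T$ is linear in $\phi$, the dual generator $\hat G_{\de_1}$ satisfies
\[
\hat G_{\de_1}h_T(\phi)
=\frac1{S_T}\sum_i\Big(\E^{\{i\}}\big[\phi(X_T)\big]-\phi(\{i\})\Big)
\geq-\frac{|J|}{S_T}.
\]
Now $S_T\to\infty$, and along a subsequence $h_T$ converges pointwise. The limit
$h$ has the same increment bounds and satisfies $h(\phi_0)=1$ and
$\hat G_{\de_1}h\geq0$. Lemma~\ref{L:sub} gives
$\rho(\de)\geq1-(\de/\de_1)^{1/(2N)}$. Letting $\de_1\uparrow\de_\ast$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\ga_0$ be given by Theorem~\ref{T:comp} with $\eps:=\min\{\la/2,1/(2N)\}$ and
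$\ka:=2N+1$. Since $\chi_t\leq e^{(N-\de)t}$, we have $\de_\ast\leq N$, and by
monotonicity we need only consider $\de\leq N+1$. Define
\[
a_t:=\sup_{x\text{ finite},\ j\in\La}
\E\big[|X^{x\cup\{j\}}_t\setminus X^x_t|\big]
\quad\mbox{and}\quad\tilde\chi_t:=\E\big[|Z^{\{0\}}_t|\big].
\]
Adding particles one at a time, we see that
$\E[|X^{x\cup y}_t\setminus X^x_t|]\leq a_t|y|$. By the Markov property,
\begin{equation}\label{subm}
a_{s+t}\leq a_sa_t.
\end{equation}
Theorem~\ref{T:comp} and monotone convergence give
$\chi_t\leq a_t\leq\tilde\chi_t$. Adding the particles of a finite set $x$ one at
a time, the theorem also gives
$\P^x[0\in X_t]\leq\sum_{i\in x}\P[0\in Z^{\{i\}}_t]$. Letting $x\uparrow\La$ and
arguing as in \eqref{mtp}, we obtain
\begin{equation}\label{dens}
\P^\La[0\in X_t]\leq\tilde\chi_t.
\end{equation}

We next remove the modulation. Compared with $X$, the process $Z$ has extra births
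at total rate at most $\eps e^{-\ka s}N|Z_s|$. Since $\tilde\chi_s\leq e^{2Ns}$,
the expectation of this rate is at most $\frac12e^{-s}$. Under the unmodulated
dynamics, an extra birth at time $s$ adds at most $a_{t-s}$ to the expected
population at time $t$. Duhamel's formula therefore yields
\begin{equation}\label{duh}
a_t\leq\tilde\chi_t\leq\chi_t+\frac12\int_0^te^{-s}a_{t-s}\,\di s.
\end{equation}
Integrating over $[0,T]$ and rearranging, we conclude that
\begin{equation}\label{key}
\int_0^Ta_t\,\di t\leq2S_T\qquad(T\geq0).
\end{equation}

Let $\de>\de_\ast$. By \eqref{key}, $a_t$ is integrable, so $a_{t_0}<1$ for some
$t_0>0$. By \eqref{subm}, $a_t$ decays exponentially. Then so do $\chi_t$ and, by
\eqref{duh} and \eqref{dens}, $\tilde\chi_t$ and $\P^\La[0\in X_t]$. In particular
$\dc\leq\de_\ast$.

Finally, let $0<\de<\de_1<\de_\ast$. For the process with death rate $\de_1$ and
for finite $x$, set
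\[
h_T(x):=\frac1{S_T}\int_0^T\E^x\big[|X_t|\big]\,\di t.
\]
Then $h_T(\emptyset)=0$ and $h_T(\{0\})=1$. By \eqref{key},
\[
0\leq h_T(x\cup\{j\})-h_T(x)\leq2,
\]
and the backward equation gives
$G_{\de_1}h_T(x)=(\E^x[|X_T|]-|x|)/S_T\geq-|x|/S_T$. A subsequential pointwise
limit as $T\to\infty$ thus satisfies the assumptions of Lemma~\ref{L:sub} with
$H=2$. Hence $\theta(\de)\geq1-(\de/\de_1)^{1/4}$. Letting
$\de_1\uparrow\de_\ast$, we get $\theta(\de)\geq1-(\de/\de_\ast)^{1/4}$, and in
particular $\de_\ast\leq\dc'$.

Combining this with Proposition~\ref{P:order}, we find $\dc'=\de_\ast=\dc$, and
statements (i) and (ii) follow.
\end{proof}

\end{document}
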